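\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bW{\mathbb{W}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cL{\mathcal{L}}

\begin{document}

\title[Expansion of splitting-up approximations]
{A short proof of the Gy\"ongy--Krylov expansion
for splitting-up approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u_n$ be the splitting-up approximation, with step size
$\delta=T/n$, of the solution of a possibly degenerate parabolic problem
$$
D_tu=Lu+f\quad\text{in }(0,T]\times\bR^d,\qquad u(0)=u_0.
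$$
Gy\"ongy and Krylov proved that, for data with $4+m+4k$ derivatives,
$u_n$ has an expansion in powers of $\delta$ whose remainder is of order
$\delta^{k+1}$ in $W^m_p$. We give a short proof of their theorem under
the same assumptions, including the case of time dependent data. The
scheme is written as an equation with rapidly oscillating coefficients.
Up to a term vanishing on the grid, the error divided by $\delta$ solves
the same equation with a new free term, which has four fewer derivatives.
Using this fact $k+1$ times gives the expansion.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the error of splitting-up approximations for the
Cauchy problem
\begin{equation}                                   \label{cauchy}
D_tu=Lu+f\quad\text{in }(0,T]\times\bR^d,\qquad u(0)=u_0,
\end{equation}
where $L=L_1+\dots+L_{d_1}$, $f=f_1+\dots+f_{d_1}$, and each
$$
L_r=L_r(t)=a_r^{ij}(t,x)D_{ij}+a_r^i(t,x)D_i+a_r(t,x)
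$$
is an elliptic operator which is allowed to degenerate. Given an integer
$n\geq1$, put
$$
\delta:=T/n,\qquad t_i:=i\delta,\qquad T_n:=\{t_0,t_1,\dots,t_n\}.
$$
Suppose for the moment that the data do not depend on $t$, and let
$\bS^{(r)}_t$ be the solution operator of the equation $D_tz=L_rz+f_r$.
The splitting-up approximation of $u$ is then
\begin{equation}                                   \label{lie}
u_n(t_i):=\big(\bS^{(d_1)}_\delta\cdots\bS^{(1)}_\delta\big)^iu_0,
\qquad i=0,1,\dots,n.
\end{equation}

Its error is of order $\delta$. Strang's symmetric product \cite{St}
gives $\delta^2$, and in general no product with nonnegative time steps
does better \cite{Sh}. Gy\"ongy and Krylov \cite{GK05} showed that linear
combinations of $u_n,u_{2n},\dots,u_{2^kn}$ nevertheless reach the order
$\delta^{k+1}$. This is a consequence of their main theorem, according to
which
\begin{equation}                                   \label{intro}
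u_n=u+\delta u^{(1)}+\dots+\delta^ku^{(k)}+O(\delta^{k+1})
\quad\text{on }T_n
\end{equation}
in $W^m_p$, with $u^{(j)}$ independent of $n$, whenever the data have
$4+m+4k$ derivatives.

The proof in \cite{GK05} starts from an expansion whose coefficients
still contain the approximation. The expansion is then substituted into
itself, and the resulting terms are followed through several inductions
with the help of multi-numbers and sequences of multi-numbers. Time
dependent data require a second pass, with graded multi-numbers. An
abstract version of the theory, which applies to systems and to nonlinear
ordinary differential equations, is given in \cite{GK06}.

Our aim is to derive the theorem from a single identity. On the grid,
$u_n$ coincides with the solution of an equation of the form
\begin{equation}                                   \label{introw}
D_tw=M(t,t/\delta)w+F(t,t/\delta),
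\end{equation}
where $M(t,\theta)$ and $F(t,\theta)$ are $1$-periodic in $\theta$ with
means $L$ and $f$. Since $u$ solves \eqref{cauchy}, the function
$$
H(t,\theta):=\int_0^\theta(Mu+F-D_tu)(t,\eta)\,d\eta
$$
is periodic in $\theta$ and vanishes for integer $\theta$. Define
$\hat w$ by $w=u+\delta H(t,t/\delta)+\delta\hat w$. One differentiation
shows that $\hat w$ satisfies \eqref{introw} exactly, with $MH-D_tH$ in
place of $F$. The new free term is again periodic in $\theta$ and
independent of $\delta$, so the step can be repeated. Each step costs
four derivatives, and after $k+1$ steps the standard a priori estimate
for \eqref{introw} yields \eqref{intro}.

The ingredients of this argument have a history. Writing a splitting
scheme as an equation with oscillating coefficients is Yanenko's method
of weak approximation \cite{YD}, \cite{Ya}. In the form of a time change
it is also the starting point of \cite{GK03} and \cite{GK05}. From
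Section 5 of \cite{GK05} we take the device of stopping the clock in
order to treat frozen coefficients. The function $H$ is the first
corrector of the averaging method \cite{BM}, and it plays the part of the
periodic functions $B_\alpha$ of \cite{GK05}. Higher approximations of the
averaging method were studied for abstract parabolic equations by
Simonenko \cite{Si}, and for unbounded periodic Hamiltonians in
\cite{BHLR}.

The usual route to expansions like \eqref{intro} is different. One
expands the local error of the scheme by Taylor's formula, matches powers
of $\delta$, and sums the remainders by stability; see \cite{Gr},
\cite{HL}, \cite{MS}, and \cite{Ko} for a recent variant for Chernoff
products. The idea of extracting one term at a time, by viewing the
corrected approximation as a new scheme, appears in the proof of Hairer
and Lubich \cite{HL} for ordinary differential equations. For
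\eqref{cauchy} that route calls for a high order expansion of a product
of $d_1$ solution operators, with remainders estimated in a scale of
Sobolev spaces. What we add is the observation that, once arbitrary
periodic free terms are admitted in \eqref{introw}, the induction closes
with no remainder at all. As a result we use neither Taylor's formula nor
any combinatorial notation, and time dependent data need no separate
proof. The only result on differential equations that we quote is the
solvability of degenerate parabolic equations in Sobolev spaces, which is
already needed to define $u$ and $u_n$.

Section \ref{results} contains the statements. In Section \ref{aux} we
recall the solvability theorem and record its consequence for time
derivatives. The main theorem is proved in Section \ref{proof}. Section
\ref{symmetric}, which is a supplement, shows that for symmetric schemes
the odd powers of $\delta$ are absent.

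We close the introduction with notation. The integers $d\geq1$,
$d_1\geq2$ and the real numbers $p\geq2$, $K>0$, $T>0$ are fixed. We write
$D_t=\partial/\partial t$, $D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$,
and $D^\rho$ for the derivative in $x$ given by a multi-index $\rho$.
Repeated coordinate indices are summed. The norm of the Sobolev space
$W^m_p=W^m_p(\bR^d)$ is $\|\cdot\|_{m,p}$, and $L_p=W^0_p$. Free terms and
solutions are viewed as $L_p$-valued functions, and the argument $x$ is
omitted. By $C_w([0,T],W^m_p)$ we mean the set of weakly continuous
$W^m_p$-valued functions on $[0,T]$.

\section{Formulation of the main results}          \label{results}

Let $l\geq4$ be an integer. The following assumptions are those of
\cite{GK05}. In both of them $r$ runs through $1,\dots,d_1$.

\begin{assumption}[ellipticity]                    \label{ellipticity}
For almost all $(t,x)\in[0,T]\times\bR^d$ we have
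$a_r^{ij}(t,x)\xi^i\xi^j\geq0$ for every $\xi\in\bR^d$.
\end{assumption}

\begin{assumption}[smoothness]                     \label{smoothness}
(i) For $2s+|\rho|\leq l$ the derivatives $D_t^sD^\rho$ of the
coefficients of $L_r$ exist and are bounded in absolute value by $K$.

(ii) For $2s\leq l$ and $t\in[0,T]$ we have
$\|D_t^sf_r(t)\|_{l-2s,p}\leq K$.

(iii) The initial value satisfies $\|u_0\|_{l,p}\leq K$.
\end{assumption}

In particular the coefficients are continuous, so ellipticity holds for
all $(t,x)$.

\begin{definition}                                 \label{solution}
A solution of \eqref{cauchy} is a bounded Borel function
$u:[0,T]\to W^2_p$ such that, in $L_p$,
$$
u(t)=u_0+\int_0^t\big(L(s)u(s)+f(s)\big)\,ds,\qquad t\in[0,T].
$$
All other Cauchy problems are understood in the same way.
\end{definition}

By Theorem \ref{solvability} below, each problem in this section has a
unique solution for every initial value in $W^l_p$, and the solution
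stays in $W^l_p$. It coincides with the generalized solution used in
\cite{GK05}.

There are two ways of extending \eqref{lie} to time dependent data in
\cite{GK05}. Both start from $u_n(0):=u_0$. For the first, let
$\bS^{(r)}_{s,t}\varphi$ be the value at time $t\geq s$ of the solution of
$$
D_tz=d_1(L_rz+f_r),\qquad z(s)=\varphi.
$$
With $t_{i,r}:=t_i+r\delta/d_1$, set for $i=0,\dots,n-1$
\begin{equation}                                   \label{running}
u_n(t_{i+1}):=\bS^{(d_1)}_{t_{i,d_1-1},\,t_{i,d_1}}\cdots
\bS^{(1)}_{t_{i,0},\,t_{i,1}}u_n(t_i).
\end{equation}
For the second, let $\bS^{(r)}_\delta(s)\varphi$ be the value at time
$\delta$ of the solution of the problem with data frozen at $s$,
$$
D_tz=L_r(s)z+f_r(s),\qquad z(0)=\varphi.
$$
Fix $q\in\{0,\dots,d_1\}$, put $s_{i,r}:=t_i$ for $r\leq q$ and
$s_{i,r}:=t_{i+1}$ for $r>q$, and set
\begin{equation}                                   \label{frozen}
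u_n(t_{i+1}):=\bS^{(d_1)}_\delta(s_{i,d_1})\cdots
\bS^{(1)}_\delta(s_{i,1})u_n(t_i).
\end{equation}
For time independent data both schemes reduce to \eqref{lie}.

\begin{theorem}[Gy\"ongy and Krylov]               \label{main}
Suppose that Assumptions \ref{ellipticity} and \ref{smoothness} are
satisfied with
$$
l\geq4+m+4k,
$$
where $m$ and $k$ are nonnegative integers, and that $u_n$ is given by
\eqref{running} or by \eqref{frozen}. Then there are functions
$u^{(1)},\dots,u^{(k)}$, independent of $n$, and functions $R^{(k)}_n$,
all in $C_w([0,T],W^m_p)$, such that for every $n\geq1$
\begin{equation}                                   \label{expansion}
u_n(t)=u(t)+\sum_{j=1}^k\delta^ju^{(j)}(t)+R^{(k)}_n(t),
\qquad t\in T_n,
\end{equation}
\begin{equation}                                   \label{remainder}
\sup_{t\in[0,T]}\|R^{(k)}_n(t)\|_{m,p}\leq N\delta^{k+1},
\end{equation}
with $N=N(k,m,d,d_1,p,K,T)$.
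\end{theorem}

\begin{remark}
For time independent data this is Theorem 2.1 of \cite{GK05}. For
\eqref{running}, and for \eqref{frozen} with $q=0$, it is Theorem 5.1
there, and for $q\geq1$ it is Remark 5.1.
\end{remark}

We recall how the acceleration follows. Define $b_0,\dots,b_k$ by
$$
P(y)=\sum_{j=0}^kb_jy^j:=\prod_{i=1}^k\frac{2^iy-1}{2^i-1}.
$$

\begin{theorem}[Gy\"ongy and Krylov]               \label{acceleration}
Under the conditions of Theorem \ref{main},
$$
\max_{t\in T_n}\Big\|\sum_{j=0}^kb_ju_{2^jn}(t)-u(t)\Big\|_{m,p}
\leq N\delta^{k+1}
$$
for all $n\geq1$, with $N=N(k,m,d,d_1,p,K,T)$.
\end{theorem}

\begin{proof}
Since $T_n\subset T_{2^jn}$, formula \eqref{expansion} gives on $T_n$
$$
\sum_{j=0}^kb_ju_{2^jn}=P(1)u+\sum_{i=1}^k\delta^iP(2^{-i})u^{(i)}
+\sum_{j=0}^kb_jR^{(k)}_{2^jn}.
$$
Here $P(1)=1$ and $P(2^{-i})=0$, and the last sum is estimated by
\eqref{remainder}.
\end{proof}

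\section{Auxiliary results}                        \label{aux}

Let $\cL=\alpha^{ij}D_{ij}+\alpha^iD_i+\alpha$ be an operator with Borel
coefficients on $[0,T]\times\bR^d$ such that
$\alpha^{ij}\xi^i\xi^j\geq0$ for all $\xi\in\bR^d$. We need the following
known facts about the problem
\begin{equation}                                   \label{general}
D_tz=\cL z+g,\qquad z(0)=\psi.
\end{equation}
Note that they require no regularity of the coefficients in $t$.

\begin{theorem}                                    \label{solvability}
Let $\nu\geq0$ be an integer. Suppose that the coefficients of $\cL$ and
their derivatives in $x$ up to order $\max(\nu,2)$ are bounded by a
constant $K_0$, that $\psi\in W^\nu_p$, and that
$g\in L_p([0,T],W^\nu_p)$. Then every solution of \eqref{general} belongs
to $C_w([0,T],W^\nu_p)$ and satisfies
\begin{equation}                                   \label{apriori}
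\sup_{t\in[0,T]}\|z(t)\|^p_{\nu,p}\leq
N\Big(\|\psi\|^p_{\nu,p}+\int_0^T\|g(t)\|^p_{\nu,p}\,dt\Big),
\end{equation}
where $N=N(\nu,d,p,K_0,T)$. If $\nu\geq2$, there is exactly one solution.
\end{theorem}

This is the deterministic case of Theorem 2.1 in \cite{GGK}. For
$\nu\geq1$ that theorem provides a unique generalized $W^1_p$-valued
solution, shows that it lies in $C_w([0,T],W^\nu_p)$, and gives
\eqref{apriori} with any of $0,\dots,\nu$ in place of $\nu$. The solutions
in Definition \ref{solution} are precisely the generalized solutions that
are bounded in $W^2_p$. To cover $\nu=0$, let the superscript
$\varepsilon$ denote mollification in $x$. Then $z^\varepsilon$ solves
\eqref{general} with initial value $\psi^\varepsilon$ and free term
$(\cL z+g)^\varepsilon-\cL z^\varepsilon\in L_p([0,T],W^1_p)$, so the
$L_p$-estimate applies to it. As $\varepsilon\to0$ this free term tends
to $g$ in $L_p([0,T],L_p)$, because $z$ is bounded in $W^2_p$, and
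\eqref{apriori} follows.

Next we describe the free terms to be used. For an integer $\nu\geq0$ let
$\bW^\nu$ be the set of Borel functions $F=F(t,\theta)$ from
$[0,T]\times\bR$ to $W^\nu_p$ which are $1$-periodic in $\theta$ and
satisfy
$$
|F|_\nu:=\sum_{0\leq s\leq\nu/2}\ \sup_{t,\theta}
\|D_t^sF(t,\theta)\|_{\nu-2s,p}<\infty.
$$
Here $D_tF$ stands for a Borel function, periodic in $\theta$, such that
$$
F(t,\theta)=F(0,\theta)+\int_0^tD_tF(s,\theta)\,ds
\quad\text{for all }t,\theta.
$$
The highest derivative is determined only for almost all $t$, and we
regard a version of it as given together with $F$. Functions independent
of $\theta$ are included; for example, $f_r\in\bW^l$. Multiplication by a
bounded $1$-periodic Borel function of $\theta$ and integration over
$\theta\in[0,1]$ are bounded operations in $\bW^\nu$.

\begin{lemma}                                      \label{regularity}
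Let Assumptions \ref{ellipticity} and \ref{smoothness} hold and let
$2\leq\nu\leq l$. Then, with $N=N(l,d,d_1,p,K,T)$, we have the following.

(i) If $F\in\bW^\nu$, then $D_tF,L_rF\in\bW^{\nu-2}$ and
$$
|D_tF|_{\nu-2}+|L_rF|_{\nu-2}\leq N|F|_\nu.
$$

(ii) If $\psi\in W^\nu_p$ and $g\in\bW^\nu$ is independent of $\theta$,
then the solution of $D_tv=Lv+g$, $v(0)=\psi$, belongs to $\bW^\nu$ and
$$
|v|_\nu\leq N(\|\psi\|_{\nu,p}+|g|_\nu).
$$
\end{lemma}

\begin{proof}
Let $2s+2\leq\nu$. If $F,D_tF,\dots,D_t^sF$ are bounded in
$W^{\nu-2s}_p$, then by Leibniz's rule and Assumption \ref{smoothness}\,(i)
the derivative $D_t^s(L_rF)$ exists and
\begin{equation}                                   \label{leibniz}
\|D_t^s(L_rF)\|_{\nu-2s-2,p}\leq N\sum_{i=0}^s\|D_t^iF\|_{\nu-2s,p}.
\end{equation}
This proves (i), the assertion about $D_tF$ being immediate. In (ii),
Theorem \ref{solvability} estimates $v$ in $W^\nu_p$. The equality
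$D_t^{s+1}v=D_t^s(Lv+g)$ and \eqref{leibniz} then give, by induction on
$s$, the existence of $D_t^{s+1}v$ and its estimate in $W^{\nu-2s-2}_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}              \label{proof}

Assumption \ref{smoothness} persists when $l$ is decreased, so we take
$l=4+m+4k$. Let $\lambda_0,\lambda_1,\dots,\lambda_{d_1}$ be $1$-periodic
Borel functions on $\bR$, independent of $n$, such that for a constant
$\Lambda$
\begin{equation}                                   \label{weights}
0\leq\lambda_r\leq\Lambda,\qquad\int_0^1\lambda_r(\theta)\,d\theta=1.
\end{equation}
In this section $N$ denotes constants depending only on
$k,m,d,d_1,p,K,T$, and $\Lambda$. Put
$$
M(t,\theta):=\sum_{r=1}^{d_1}\lambda_r(\theta)L_r(t),\qquad
\tau(t):=\int_0^t\lambda_0(s/\delta)\,ds.
$$
The function $\tau$ is nondecreasing and $\tau(t)=t$ on $T_n$, so it maps
$[0,T]$ onto itself. For a function or an operator $F(t,\theta)$ we write
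$$
F_\delta(t):=F(\tau(t),t/\delta).
$$
We consider the problem
\begin{equation}                                   \label{osc}
D_tw=M_\delta w+F_\delta,\qquad w(0)=\psi,
\end{equation}
and call $(\psi,F)$ its data. Theorem \ref{solvability} applies to
$\cL=M_\delta$ for all $\nu\leq l$ with $K_0=d_1\Lambda K$, which does not
depend on $\delta$. Let $w^{(0)}$ be the solution of \eqref{osc} with
data $(u_0,F^{(0)})$, where
$$
F^{(0)}(t,\theta):=\sum_{r=1}^{d_1}\lambda_r(\theta)f_r(t),
\qquad |F^{(0)}|_l\leq N.
$$

For each of the two schemes the $\lambda_r$ can be chosen, with
$\Lambda=d_1+1$, so that
\begin{equation}                                   \label{grid}
w^{(0)}=u_n\quad\text{on }T_n.
\end{equation}
For \eqref{running} take $\lambda_0\equiv1$, so that $\tau(t)=t$, and for
$r\geq1$ let $\lambda_r=d_1\mathbf 1_{[(r-1)/d_1,\,r/d_1)}$ on $[0,1)$.
On $[t_{i,r-1},t_{i,r}]$ the equation for $w^{(0)}$ is then the one
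defining $\bS^{(r)}_{s,t}$, which proves \eqref{grid}.

For \eqref{frozen} divide $[0,1)$ into $d_1+1$ equal intervals and label
them, from left to right, by $1,\dots,q,0,q+1,\dots,d_1$. Let $\lambda_r$
be $d_1+1$ on the interval with label $r$ and zero on the others. Divide
$[t_i,t_{i+1}]$ in the same way. On the part with label $0$ the function
$w^{(0)}$ is constant, while $\tau$ moves from $t_i$ to $t_{i+1}$. On the
part with label $r\geq1$ we have $\tau=s_{i,r}$ and
$$
D_tw^{(0)}=(d_1+1)\big(L_r(s_{i,r})w^{(0)}+f_r(s_{i,r})\big).
$$
That part has length $\delta/(d_1+1)$, so crossing it amounts to applying
$\bS^{(r)}_\delta(s_{i,r})$. Thus \eqref{grid} holds again.

From now on we use only \eqref{weights}. The next lemma checks the chain
rule in the regularity at our disposal.

\begin{lemma}                                      \label{chain}
(i) If $v\in\bW^2$ is independent of $\theta$, then
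$D_t(v_\delta)=(\lambda_0D_tv)_\delta$.

(ii) Let $\nu\geq2$, $G\in\bW^\nu$, and $\int_0^1G(t,\theta)\,d\theta=0$
for all $t$. Then $H(t,\theta):=\int_0^\theta G(t,\eta)\,d\eta$ belongs to
$\bW^\nu$, $|H|_\nu\leq|G|_\nu$, $H_\delta=0$ on $T_n$, and
$$
D_t(H_\delta)=\delta^{-1}G_\delta+(\lambda_0D_tH)_\delta.
$$
\end{lemma}

\begin{proof}
For $F\in\bW^2$ and $s\leq t$ a change of variables gives
\begin{equation}                                   \label{change}
F(\tau(t),\theta)=F(\tau(s),\theta)
+\int_s^t\lambda_0(\sigma/\delta)(D_tF)(\tau(\sigma),\theta)\,d\sigma.
\end{equation}
This contains (i).

In (ii) the derivatives $D_t^sG$ also have zero mean in $\theta$. (For
the highest one this holds for almost all $t$, and we set it equal to
zero for the remaining $t$.) Hence the functions
$D_t^sH=\int_0^\theta D_t^sG\,d\eta$ are periodic and
$|H|_\nu\leq|G|_\nu$. Also $H_\delta(t_i)=H(t_i,i)=0$. Finally, by
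\eqref{change} and Fubini's theorem,
\begin{align*}
\delta H_\delta(t)&=\int_0^tG(\tau(t),s/\delta)\,ds\\
&=\int_0^tG_\delta(s)\,ds+\int_0^t\lambda_0(\sigma/\delta)
\int_0^\sigma(D_tG)(\tau(\sigma),s/\delta)\,ds\,d\sigma,
\end{align*}
and the inner integral equals $\delta(D_tH)_\delta(\sigma)$.
\end{proof}

We come to the main step. Given data $(\psi,F)$, let $v$ solve the
averaged problem
\begin{equation}                                   \label{averaged}
D_tv=Lv+\int_0^1F(t,\theta)\,d\theta,\qquad v(0)=\psi,
\end{equation}
and put
\begin{equation}                                   \label{step}
\begin{gathered}
G:=Mv+F-\lambda_0D_tv,\qquad
H(t,\theta):=\int_0^\theta G(t,\eta)\,d\eta,\\
\hat F:=MH-\lambda_0D_tH.
\end{gathered}
\end{equation}
None of $v,G,H,\hat F$ depends on $\delta$.

\begin{proposition}                                \label{key}
Let $4\leq\nu\leq l$, $\psi\in W^\nu_p$, and $F\in\bW^\nu$. Then
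$\hat F\in\bW^{\nu-4}$ and
\begin{equation}                                   \label{loss}
|\hat F|_{\nu-4}\leq N(\|\psi\|_{\nu,p}+|F|_\nu).
\end{equation}
If $w$ solves \eqref{osc} with data $(\psi,F)$, then
$$
\hat w:=\delta^{-1}(w-v_\delta)-H_\delta
$$
solves \eqref{osc} with data $(0,\hat F)$, and $w=v+\delta\hat w$ on
$T_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{regularity}, $v\in\bW^\nu$ and $G\in\bW^{\nu-2}$. By
\eqref{weights} and \eqref{averaged},
$$
\int_0^1G\,d\theta=Lv+\int_0^1F\,d\theta-D_tv=0.
$$
So Lemma \ref{chain} applies to $G$, and together with Lemma
\ref{regularity} it gives
$$
|\hat F|_{\nu-4}\leq N|H|_{\nu-2}\leq N|G|_{\nu-2}
\leq N(|v|_\nu+|F|_\nu)\leq N(\|\psi\|_{\nu,p}+|F|_\nu).
$$

On $T_n$ we have $v_\delta=v$ and $H_\delta=0$. Therefore
$w=v+\delta\hat w$ there, and in particular $\hat w(0)=0$. Since
$\nu-2\geq2$, the function $\hat w$ is bounded in $W^2_p$. By Lemma
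\ref{chain}\,(i) and the definition of $G$,
$$
D_t(w-v_\delta)=M_\delta w+F_\delta-(\lambda_0D_tv)_\delta
=M_\delta(w-v_\delta)+G_\delta.
$$
Divide by $\delta$ and subtract the formula of Lemma \ref{chain}\,(ii).
The terms $\delta^{-1}G_\delta$ cancel, and we are left with
$$
D_t\hat w=M_\delta(\hat w+H_\delta)-(\lambda_0D_tH)_\delta
=M_\delta\hat w+\hat F_\delta,
$$
as required.
\end{proof}

To complete the proof of Theorem \ref{main} we apply Proposition
\ref{key} $k+1$ times. At step $j=0,1,\dots,k$ we take
$$
\nu=l-4j\geq4+m,\qquad F=F^{(j)},\qquad w=w^{(j)},
$$
with $\psi=u_0$ for $j=0$ and $\psi=0$ for $j\geq1$, and we set
$$
u^{(j)}:=v,\qquad F^{(j+1)}:=\hat F,\qquad w^{(j+1)}:=\hat w.
$$
The functions $u^{(j)}$ and $F^{(j)}$ do not depend on $n$, and
$u^{(j)}\in C_w([0,T],W^m_p)$ by Theorem \ref{solvability}. The mean of
$F^{(0)}$ is $f$, so $u^{(0)}=u$. On $T_n$ we have
$w^{(j)}=u^{(j)}+\delta w^{(j+1)}$, and hence
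\begin{equation}                                   \label{final}
w^{(0)}=u+\sum_{j=1}^k\delta^ju^{(j)}+\delta^{k+1}w^{(k+1)}
\quad\text{on }T_n.
\end{equation}
Since $l-4(k+1)=m$, repeated use of \eqref{loss} gives
$|F^{(k+1)}|_m\leq N$. The function $w^{(k+1)}$ solves \eqref{osc} with
data $(0,F^{(k+1)})$. By Theorem \ref{solvability} it therefore belongs
to $C_w([0,T],W^m_p)$, and
\begin{equation}                                   \label{bound}
\sup_{t\in[0,T]}\|w^{(k+1)}(t)\|_{m,p}\leq N|F^{(k+1)}|_m\leq N.
\end{equation}
In view of \eqref{grid}, this proves the theorem with
$R^{(k)}_n:=\delta^{k+1}w^{(k+1)}$. \qed

\section{The case of symmetric schemes}            \label{symmetric}

Formulas \eqref{final} and \eqref{bound} were obtained for arbitrary
$\lambda_r$ satisfying \eqref{weights}. For ordinary differential
equations it is classical that the expansions of symmetric methods
contain only even powers of the step size (see \cite{Gr}, \cite{HL}). In
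our setting this can be read off from \eqref{step}.

\begin{theorem}                                    \label{even}
Let Assumptions \ref{ellipticity} and \ref{smoothness} hold with
$l\geq4+m+4k$. If the functions $\lambda_0,\dots,\lambda_{d_1}$ in
\eqref{weights} are even, then $u^{(j)}=0$ in \eqref{final} for every odd
$j\leq k$.
\end{theorem}

\begin{proof}
Parity refers to $\theta$. The operator $M$ and the function $F^{(0)}$
are even. If $F$ is even in \eqref{step}, then $G$ is even, so $H$ and
$\hat F$ are odd. If $F$ is odd and $\psi=0$, then $F$ has zero mean and
$v=0$. In that case $G=F$ is odd, so $H$ and $\hat F$ are even. By
induction $F^{(j)}$ is odd and $u^{(j)}=0$ for odd $j$.
\end{proof}

\begin{remark}
Take $\lambda_0\equiv1$, and for $r\geq1$ let $\lambda_r(\theta)=d_1$ if
$$
r-1<2d_1\operatorname{dist}(\theta,\bZ)<r,
$$
and $\lambda_r(\theta)=0$ otherwise. For time independent data $w^{(0)}$
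then agrees on $T_n$ with Strang's approximation
$$
u_n(t_i)=\big(\bS^{(1)}_{\delta/2}\cdots\bS^{(d_1)}_{\delta/2}
\bS^{(d_1)}_{\delta/2}\cdots\bS^{(1)}_{\delta/2}\big)^iu_0.
$$
In Remark 2.2 of \cite{GK05} the combination $(4u_{2n}-u_n)/3$ is shown
to have an error of order $\delta^3$. Theorem \ref{even} with $k=3$ shows
that its error in $W^m_p$ is of order $\delta^4$ when $l\geq m+16$.
\end{remark}

\end{document}
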